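\documentclass[preprint,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\newtheorem{prop}{Proposition}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{frontmatter}
\title{Quantum Multiform Structure beyond Quadratic Lagrangians:\\ the Exact Extent of Surface Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King and Nijhoff proposed that the quantum counterpart of a closed Lagrangian 2-form is a propagator which depends only on the boundary of the surface carrying it. They treated one quadratic Lagrangian, up to infinite factors. Here we construct finite propagators, to all orders in $\hbar$, for the three-point Lagrangians of all the nonlinear equations of the Adler--Bobenko--Suris list, on every disc with simple boundary in $\Z^N$. A disc carries $N+1$ families of curves, which pair off points of its boundary. We prove that two discs have the same propagator if and only if they give the same pairing, and that no change of measure removes this condition. All discs spanning a given boundary therefore have the same propagator exactly when the boundary passes each level of $n_1,\dots,n_N$ and of $n_1+\dots+n_N$ at most twice. For the quadratic Lagrangian the results are exact. They correct the earlier statement of surface independence, and show that there is one infinite volume factor for each closed curve.
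\end{abstract}
\end{frontmatter}

\section{Introduction}

The quad equations of the Adler--Bobenko--Suris (ABS) list \cite{ABS} can be imposed simultaneously on all plaquettes of $\Z^N$. Lobb and Nijhoff \cite{LN} found the variational expression of this property: the three-point Lagrangian is a discrete 2-form which is closed on solutions, so that the action of a solution is unchanged when the surface is deformed. Bobenko and Suris \cite{BS} proved closure for the whole list, and asked for a quantum version.

King and Nijhoff \cite{KN} formulated such a version. They attach to a surface $\sigma$ the propagator $K_\sigma$ obtained by integrating $e^{i\mcS_\sigma/\hbar}$ over the interior vertices. For the Lagrangian
\begin{equation}\label{eq:KN}
\mcL_{ij}=u(u_i-u_j)-\frac12\,\frac{p_i+p_j}{p_i-p_j}\,(u_i-u_j)^2
\end{equation}
they verified several local identities, up to infinite volume factors, and concluded that $K_\sigma$ depends only on $\partial\sigma$ \cite[Proposition 3]{KN}. They expected some quantisation of the nonlinear ABS Lagrangians to behave in the same way.

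The closest nonlinear results come from Baxter's $Z$-invariance \cite{Baxter}. The ABS equations are saddle point equations of star-triangle relations \cite{BMS,BKS,Kels18}. Kels \cite{Kels17} used such relations to show that the partition function of an edge interaction model survives certain cubic deformations of a plane in $\Z^3$. His result concerns two-point Lagrangians and a restricted class of surfaces, and for continuous spins some of the deformations produce factors $\delta(0)$. Quantum 1-forms were studied further in \cite{KY}, and a vertex algebra quantisation of the continuous KdV multiform was given in \cite{Yan}.

In this paper we determine how the propagator depends on the surface, for all ABS Lagrangians and all discs with simple boundary in $\Z^N$. The level curves of $n_1,\dots,n_N$ and of $n_1+\dots+n_N$ form a system of \emph{strands} on the disc. The turning of the strands specifies a measure, and each closed strand requires one variable to be held fixed. The resulting propagator is finite. Our main result, Proposition \ref{prop:main}, is that \emph{two discs have the same propagator if and only if their strands pair the boundary points in the same way}. Unrestricted surface independence thus fails, even for (\ref{eq:KN}), and Proposition \ref{prop:boundary} identifies the boundaries for which it holds. For nonlinear Lagrangians the propagators are stationary phase expansions to all orders in $\hbar$, and we make no claim of convergence. For (\ref{eq:KN}) they are exact.

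Several of our tools are borrowed. The weights are formal versions of those in \cite{BKS,Kels18}. The extra family of strands corresponds to reading a three-point form on the root lattice $A_N$, cf.\ \cite{Boll}. The manipulation of strands comes from the theory of planar electrical networks \cite{CGV,CIM}, and the ``only if'' part adapts the cut-point lemma of that theory \cite{CM,Johnson,Jekel}.

The paper is organised as follows. Section \ref{sec:abs} describes the equations, their weights and the local relations between these. Section \ref{sec:quant} shows what goes wrong with the naive path integral and defines the propagator. Section \ref{sec:indep} proves the main result and its consequences, and section \ref{sec:disc} discusses what remains open. Two calculations are placed in appendices.

\section{The ABS Lattice Equations}\label{sec:abs}

\subsection{Weights and the Lagrangian 2-form}

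Let $N\ge2$ and $\ep=\hbar/i$. Let $[z]$ be one of $\sigma_W(z)$, $\sinh z$ and $z$, where $\sigma_W$ is the Weierstrass sigma function. With $\varphi'(z)=\log[z]$, define the formal gamma function
\begin{equation}\label{eq:G}
G(z)=\exp\Big(\frac{\partial_z/2}{\sinh(\ep\partial_z/2)}\varphi\Big)=\exp\Big(\frac{\varphi}{\ep}-\frac{\ep\varphi''}{24}+\cdots\Big),\qquad G(z+\tfrac\ep2)=[z]\,G(z-\tfrac\ep2).
\end{equation}
Define $G_\delta$ in the same way, with $1+\delta e^{-2z}$ in place of $[z]$. Each equation has a weight $W$, given below. The last column is used in \ref{app:local}.
\[
\begin{array}{l|l|l|l}
\text{equation}&[z]&W(x,y;a)&g_\pm(y,x;a)\\ \hline
Q4,\ Q3_1,\ Q2&\sigma_W,\ \sinh,\ z&\prod_{\pm,\pm}G(a\pm x\pm y)&[y+x\pm a][y-x\pm a]\\
Q3_0,\ Q1_1&\sinh,\ z&G(y-x+a)/G(y-x-a)&[y-x\pm a]\\
Q1_0&&(y-x)^{2a/\ep}&\\
H3_\delta&\sinh&e^{(x+y)^2/\ep}G_\delta(x+y+a)&g_+=e^{x+y}+\delta e^{-x-y-2a},\ g_-=e^{-x-y}\\
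H2&z&G(x+y+a)&g_+=x+y+a,\ g_-=1\\
H1&&e^{xy/\ep}&
\end{array}
\]
We put $\mu(y)=[2y]$ for the first row, and $\mu=1$ otherwise. The equations $A1$ and $A2$ are obtained from $Q1$ and $Q3_0$ by a point transformation at the odd vertices \cite{ABS}, so they need no separate treatment.

To the lattice directions $1,\dots,N$, with parameters $\alpha_i$ and unit vectors $e_i$, we add a label $0$, with $\alpha_0=0$ and $e_0=0$. For distinct labels $b,c$ put $\alpha_{bc}=\alpha_c-\alpha_b$. For type $Q$ we let $W_{bc}=W$. For $H1,H2,H3$ we let $W_{0i}=W$ and $W_{i0}(x,y;a)=1/W(x,y;-a)$, while $W_{ij}$ is the weight of $Q1_0,Q1_1,Q3_0$ respectively. Define
\[
\Lambda_{bc}(x,y;a)=\lim_{\ep\to0}\ep\log W_{bc}(x,y;a),\qquad \psi_{bc}(y,x;a)=\partial_y\Lambda_{bc}(x,y;a).
\]
Thus $\psi=\log(g_+/g_-)$ where $g_\pm$ are listed. An omitted parameter is understood to be $a=\alpha_{bc}$. In these variables the ABS equation and its Lagrangian 2-form are \cite{ABS,BS}
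\begin{gather}
\psi_{0i}(u,u_i)+\psi_{ij}(u,u_{ij})+\psi_{j0}(u,u_j)\equiv0,\label{eq:3leg}\\
\mcL_{ij}=\Lambda_{0i}(u,u_i)+\Lambda_{ij}(u_i,u_j)+\Lambda_{j0}(u_j,u).\label{eq:L}
\end{gather}
Subscripts on $u$ denote shifts. The sign $\equiv$ means equality modulo $2\pi i$, or plain equality for $Q1_0$ and $H1$. For example, $H1$ is the lattice potential KdV equation:
\begin{equation}\label{eq:H1}
(u-u_{ij})(u_i-u_j)=2(\alpha_i-\alpha_j),\qquad \mcL_{ij}=u(u_i-u_j)+2\alpha_{ij}\log(u_i-u_j).
\end{equation}

We use two facts from \cite{ABS,BS}. The equations are multidimensionally consistent. They also have the symmetries of the square, so that the three-leg form (\ref{eq:3leg}) may be centred at any of the four vertices. To restate the second fact, let the subscripts $1,2,3$ stand for the pairs $bc,cd,db$, where $b,c,d$ are distinct labels. If $\beta_1+\beta_2+\beta_3=0$ then, wherever the legs are finite and $\mu\ne0$,
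\begin{equation}\label{eq:sym}
\sum_{k=1}^3\psi_k(y,x_k;\beta_k)\equiv0\iff \psi_1(x_1,y;\beta_1)+\psi_2(x_1,x_3;\beta_2)+\psi_3(x_1,x_2;\beta_3)\equiv0 .
\end{equation}
Indeed, the two sides are three-leg forms of one ABS equation, which is of type $Q$ if no label is $0$.

Throughout we fix a \emph{background}. This is a solution $\bar u$ on $\Z^N$ with $\mu(\bar u)\neq0$ at all vertices, such that on every edge and every diagonal of a plaquette the corresponding leg is finite and $\partial_x\partial_y\Lambda\ne0$. For generic parameters a generic solution has these properties, because its values at the two ends of an edge or a diagonal can be prescribed freely.

Let $m\in\Z^N$, and choose signs $e'_b=\pm e_b$. Put $\chi_0=0$ and $\chi_i=\psi_{0i}(\bar u(m),\bar u(m+e_i'))$. The three-leg forms centred at $m$ say that
\begin{equation}\label{eq:tele}
\psi_{bc}\big(\bar u(m),\bar u(m+e_b'+e_c')\big)\equiv\chi_c-\chi_b .
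\end{equation}
Hence the left equation of (\ref{eq:sym}), with $(\beta_k)=(\alpha_{bc},\alpha_{cd},\alpha_{db})$, holds at
\begin{equation}\label{eq:star}
y=\bar u(m),\quad x_1=\bar u(m+e_b'+e_c'),\quad x_2=\bar u(m+e_c'+e_d'),\quad x_3=\bar u(m+e_d'+e_b').
\end{equation}
Here $y$ is a simple root. To see this, note that the two equations in (\ref{eq:sym}) have non-zero gradients and the same solutions. Their gradients are therefore proportional, and the $y$-derivative of the second is non-zero.

\subsection{Formal integrals and local relations}

We work with expressions $\ep^re^{S/\ep}(A_0+\ep A_1+\cdots)$, where the \emph{phase} $S$ and the $A_n$ are holomorphic germs at the background. If the background is a non-degenerate critical point of $S$ in some of the variables, the integral over these variables means the full stationary phase expansion. We use the standard rules for such integrals, cf.\ \cite{Aarhus,Etingof}. They are invariant under changes of variables. Total derivatives integrate to zero, so an integration variable may be shifted by a multiple of $\ep$. Finally Fubini's theorem holds: if an inner integral is non-degenerate, then the full integral is non-degenerate exactly when the remaining outer one is, and the two agree.

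A \emph{trivial factor} is a non-zero expression independent of the fields, multiplied by $\exp(2\pi i\sum k_fx_f/\ep)$, where the $x_f$ are the fields and the $k_f$ are integers. The exponential accounts for the branches of the logarithms, and is absent for $Q1_0$ and $H1$. We write $\doteq$ for equality up to a trivial factor. If the background is critical only modulo $2\pi i$, we make it critical by a trivial factor before integrating.

In the next statement the parameter of each $W_{bc}$ is $\alpha_{bc}$ plus a multiple of $\ep$.

\begin{prop}\label{prop:local}
The weights satisfy $W_{bc}(x,y;a)\doteq W_{bc}(y,x;a)$ and
\begin{equation}\label{eq:inv1}
W_{bc}(x,y;a)\,W_{cb}(x,y;-a)\doteq1 .
\end{equation}
If $a_1+a_2+a_3=-\ep$ then, near the point (\ref{eq:star}),
\begin{equation}\label{eq:str}
\int\mu(y)\prod_{k=1}^3W_k(x_k,y;a_k)\,\ud y\doteq\frac1{W_1(x_2,x_3;a_1+\frac\ep2)\,W_2(x_3,x_1;a_2+\frac\ep2)\,W_3(x_1,x_2;a_3+\frac\ep2)} .
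\end{equation}
Near $x=z=\bar u(m)$, $y=\bar u(m+e_b'+e_c')$, and for any $F$ which makes this point critical,
\begin{equation}\label{eq:inv2}
\iint\mu(x)\mu(y)\,W_{cb}(z,y;-a-\ep)\,W_{bc}(y,x;a)\,F(x)\,\ud x\,\ud y\doteq F(z).
\end{equation}
Both integrals are non-degenerate, and the constant in (\ref{eq:inv2}) does not depend on $F$.
\end{prop}

These are the star-triangle and inversion relations. We need them at arbitrary complex saddle points, so a proof is given in \ref{app:local}.

\section{Quantisation on a Surface}\label{sec:quant}

A \emph{disc} $\sigma$ is an oriented topological disc, glued from finitely many squares, together with a map to the lattice which takes each square isomorphically to a plaquette. The map need not be injective, and each vertex of $\sigma$ has its own field variable. We always assume that the boundary is \emph{simple}, meaning that it visits no lattice point twice. The action $\mcS_\sigma$ is the sum of (\ref{eq:L}) over the oriented squares.

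\subsection{Motivation: two ways of halving a cube}\label{sec:motivation}

Take first the Lagrangian (\ref{eq:H1}), and compare the three faces of a cube around $u_1$ with the three faces around $u_{23}$. The actions are
\[
\mcL_{12}(u)+\mcL_{31}(u)-\mcL_{23}(u_1)\qquad\text{and}\qquad \mcL_{12}(u_3)+\mcL_{31}(u_2)-\mcL_{23}(u).
\]
Substituting $u_1=u_2+t(u_3-u_2)$ in the first and $u_{23}=u_{13}-t(u_{13}-u_{12})$ in the second makes them equal up to a constant. With the flat measure, the propagators therefore differ by the Jacobian $(u_3-u_2)/(u_{13}-u_{12})$. This discrepancy disappears if the weight of each square is divided by its own $u_i-u_j$. So a nonlinear Lagrangian needs a non-trivial measure.

Now split the cube differently. Let $\sigma$ consist of the faces $n_3=0$, $n_1=0$ and $n_1=1$, and let $\sigma'$ consist of the other three. Their common boundary passes through all eight vertices, so there is nothing to integrate. The difference $\mcS_\sigma-\mcS_{\sigma'}$ is the action of the whole cube, evaluated \emph{off} the solutions. For (\ref{eq:KN}) and (\ref{eq:H1}) its mixed derivative in $u_1$ and $u_{12}$ is $\pm1$. The two propagators therefore have different phases, and surface independence in the form stated in \cite{KN} is false. This move is absent from the list considered there. Two of the moves on that list, (a) and (c), also integrate over vertices on the boundary of the patch, so they cannot be applied inside an arbitrary surface.

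\subsection{Strands}

We call the hyperplanes $n_i\in\Z+\frac13$ \emph{walls} with label $i$, and the hyperplanes $n_1+\dots+n_N\in\Z+\frac12$ walls with label $0$. The components of their preimages in $\sigma$ are the \emph{strands}. They are simple curves, either closed or with both ends on $\partial\sigma$, and strands with the same label are disjoint. Their ends are the points where the boundary passes through a wall. The open strands join these points in pairs, and we call this the \emph{pairing} of $\sigma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[black!20] (0,0)--(2,0)--(2,1)--(1,2)--(0,2)--cycle;
\fill[black!20] (3,0)--(6,0)--(6,2)--(2,2)--(2,1)--cycle;
\fill[black!20] (0,3)--(0,6)--(2,6)--(2,2)--(1,2)--cycle;
\fill[black!20] (6,3)--(6,6)--(3,6)--cycle;
\draw[very thin] (0,0) rectangle (6,6);
\draw[thick] (2,0)--(2,6) node[above]{$i$};
\draw[thick] (0,2)--(6,2) node[right]{$j$};
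\draw[thick] (0,3)--(3,0) node[below]{$0$};
\draw[thick] (6,3)--(3,6) node[above]{$0$};
\node[below left] at (0,0) {$u$}; \node[below right] at (6,0) {$u_i$};
\node[above left] at (0,6) {$u_j$}; \node[above right] at (6,6) {$u_{ij}$};
\end{tikzpicture}
\caption{The strands in one square. Black faces are shaded.}\label{fig:square}
\end{figure}

The strands divide $\sigma$ into faces, which we colour like a chessboard as in figure \ref{fig:square}. The black faces are simply connected neighbourhoods of the vertices, one for each vertex. At a crossing, name the two strands $s,t$ so that turning anticlockwise from $s$ to $t$ sweeps a black sector. If their labels are $b,c$, the crossing has \emph{type} $bc$. The three crossings in the figure have types $0i$, $ij$ and $j0$. Hence, by (\ref{eq:L}),
\begin{equation}\label{eq:action}
\mcS_\sigma=\sum_{\text{crossings}}\Lambda_{bc}(x,y),
\end{equation}
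where $x,y$ are the variables of the two black faces at the crossing.

From now on the boundary is fixed. We place its wall points, in order, at generic positions on a circle, and draw $\sigma$ inside this circle with smooth, transversal strands. More generally, a \emph{diagram} is a system of labelled simple curves in general position in this round disc, with these ends, in which equal labels never cross. Its faces are coloured like a chessboard. Each face $f$ has a \emph{position} $m(f)\in\Z^N$, which increases by $e_b$ on passing to a specified side of a strand with label $b$. Colours and positions along the circle are those of the given boundary. In the diagram of $\sigma$, the position of a black face is that of its vertex.

In any diagram the black faces carry variables $x_f$, with background values $\bar u(m(f))$, and (\ref{eq:action}) defines an action. Different boundary vertices lie in different faces, since their positions differ. At an interior black face the background is critical modulo $2\pi i$, because the terms (\ref{eq:tele}) cancel in pairs around the face.

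\subsection{The measure and the propagator}

A \emph{marking} of a diagram is an ordering $c_1,\dots,c_\ell$ of its closed strands, together with points $q_k\in c_k$ which are not crossings, such that
\begin{enumerate}
\item[(M1)] $q_k$ lies outside $c_j$ for all $j<k$;
\item[(M2)] the face next to $q_k$ on the inside of $c_k$ is black.
\end{enumerate}
The faces in (M2) are called \emph{pinned}. They are interior faces, and they are distinct by (M1). The other interior black faces are called \emph{free}.

The diagram of a disc has a marking. Let $U$ be the union of any non-empty set of its closed strands, and let $\Omega$ be the component of the complement of $U$ containing the circle. Some non-crossing point of $U$ borders $\Omega$ through a white face. Otherwise a closed curve in $\Omega$ running closely around a component of $U$ would stay in one black face, which would not be simply connected. Such a point satisfies (M2) and lies outside all other strands of $U$. We put its strand last, remove it from $U$, and repeat.

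Conversely, \emph{in every marked diagram the black faces are simply connected}. If not, a black face would surround and border a connected component $C$ of the union of the strands, and $C$ would consist of closed strands. All points near $C$ and outside all its strands have the same colour, since a path near $C$ between two of them crosses each strand an even number of times. This colour would be black. But by (M1) and (M2) it is white at the marked point of the last strand of $C$.

To define the measure, number the points on the circle and fix a value of the angle of the inward normal at each. Orient each open strand away from its lower-numbered end, and orient the closed strands arbitrarily. Let $\tau_s$ be a continuous choice of the tangent angle along $s$. On an open strand it starts within $\pi/2$ of the fixed value, and on $c_k$ it is allowed to jump at $q_k$. A crossing with ordered strands $s,t$ is given the index
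\begin{equation}\label{eq:theta}
\theta=\big\lceil(\tau_t-\tau_s)/\pi\big\rceil\in\Z .
\end{equation}
This is the Maslov index of graded curves, cf.\ \cite{Seidel}. We give the black corners of the crossing the index $\theta$. The white corners get $1-\theta$, which is (\ref{eq:theta}) with $s$ and $t$ exchanged.

Consider a simply connected interior face with no marked point on its boundary, and go round it anticlockwise. At a corner with angle $\omega$ we arrive along a strand $t$ and leave along a strand $s$, and $\pi$ times the index of the corner is $(\pi-\omega)+\tau_t-\tau_s$. The terms $\tau_t-\tau_s$ add up to the turning along the sides. Since the total turning is $2\pi$,
\begin{equation}\label{eq:GB}
\text{the indices of the corners of such a face add up to }2 .
\end{equation}

The weight and the propagator of a marked diagram $D$ are
\begin{equation}\label{eq:K}
w_D=\prod_{\text{crossings}}W_{bc}\big(x,y;\alpha_{bc}-\tfrac12\theta\ep\big)\prod_{f\text{ free}}\mu(x_f),\qquad K_D=\int w_D\prod_{f\text{ free}}\ud x_f .
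\end{equation}
For the diagram of a disc we write $w_\sigma$ and $K_\sigma$. By (\ref{eq:action}), $w_\sigma$ is $e^{i\mcS_\sigma/\hbar}$ times a measure. For the lattice potential KdV equation it is simply
\[
w_\sigma\doteq e^{i\mcS_\sigma/\hbar}\prod_{\text{squares}}(u_i-u_j)^{-\theta},
\]
where $\theta$ is the index of the crossing of type $ij$ in the square.

The boundary value problem may be resonant, as it is for a harmonic oscillator over half a period, and then $K_D$ behaves like a delta function of the boundary variables $x$. To include this case we use the transform
\begin{equation}\label{eq:KM}
K_D^M(\xi)=\int w_D\,e^{(\frac12x\cdot Mx-\xi\cdot x)/\ep}\,\ud x\prod_{f\text{ free}}\ud x_f .
\end{equation}
Here $M$ is a symmetric matrix, and $\xi$ is near the value which makes the background critical. We call the propagator \emph{finite} if (\ref{eq:KM}) is non-degenerate for generic $M$. We say that two propagators are \emph{the same} if, after adjusting the weights by trivial factors, their transforms agree for generic $M$.

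\section{Surface Independence}\label{sec:indep}

\subsection{Elementary moves}\label{sec:moves}

We change marked diagrams by isotopies, which do not affect the indices, and by three moves. The first two take place in a small neighbourhood of an interior face with no marked point on its boundary. No strand passes over a marked point, so (M1) and (M2) are preserved, as are the indices of the crossings not involved.

(i) The \emph{triangle move} pushes one side of a triangular face across the opposite crossing. It exchanges a black triangle and a white one. At each of the three crossings the colours are exchanged, so the type $bc$ becomes $cb$ and $\theta$ becomes $1-\theta$. The parameter $a$ of the weight thus becomes $-a-\frac\ep2$. The black triangle is free, its corners have types $bc,cd,db$, and by (\ref{eq:GB}) their parameters add up to $-\ep$. By (\ref{eq:str}) and (\ref{eq:inv1}), integrating over its variable gives the weight of the other diagram.

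(ii) The \emph{lens move} removes a face with two corners, by pulling its sides apart. The corners have types $bc$ and $cb$. Let $a,a'$ be their parameters. If the face is white, then $a+a'=0$ by (\ref{eq:GB}), and the two weights cancel by (\ref{eq:inv1}).

If the face is black, then it is free and $a+a'=-\ep$. The move merges the two black faces opposite its corners. These are different faces, since otherwise the new marked diagram would have a black face which is not simply connected. At least one of them is free, since in the new diagram the pinned faces and the faces of the boundary vertices are still all distinct. We integrate over this free face and the lens. By (\ref{eq:inv2}) the result is the weight of the new diagram.

(iii) \emph{Deletion} removes a closed strand with no crossings and no strand inside it. The face inside is pinned, and its variable does not occur in $w_D$. The weight is unchanged.

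In all cases, therefore, \emph{one of the two weights is obtained from the other, up to a trivial factor, by a non-degenerate integration over at most two free variables}.

A \emph{lens} is a closed disc bounded by one arc of each of two strands. It need not be a face. Two strands which cross twice always bound a lens. We use the following classical facts \cite[\S13.1]{Gr}, \cite{CGV,CIM}.
\begin{enumerate}
\item[(T1)] (Steinitz.) A lens which contains no smaller lens and no closed strand can be turned into a face by triangle moves within an arbitrarily small neighbourhood of it.
\item[(T2)] Two diagrams without closed strands or lenses, and with the same pairing, are related by triangle moves and isotopy.
\end{enumerate}
The \emph{chord diagram} of a pairing is obtained by joining paired points by straight lines.

\begin{prop}\label{prop:reduce}
Every marked diagram can be carried to the chord diagram of its pairing by isotopies and the moves (i)--(iii).
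\end{prop}

\begin{proof}
Suppose that there are closed strands. By (M1), the closed disc bounded by $c_1$ contains no marked point other than $q_1$, and hence no other closed strand. If $c_1$ has no crossings we delete it. Otherwise an arc of another strand divides this disc into two lenses, one of which avoids $q_1$. We choose a minimal lens inside that one, turn it into a face by (T1), and remove it. No marked point is involved, and the number of crossings falls by two. Repeating this removes all closed strands. We then remove the remaining lenses in the same way, and apply (T2). None of these steps changes the pairing.
\end{proof}

\subsection{The linearised problem}

Let $H$ be the Hessian of the action of $D$ at the background. It acts on vectors $v=(v_f)$ indexed by the black faces. Write $v_\partial$ for the restriction of $v$ to the boundary vertices, and define the spaces of \emph{Cauchy data} and of \emph{zero modes}:
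\[
\mcC_D=\{(v_\partial,(Hv)_\partial):\ Hv=0\text{ at all interior faces}\},\qquad Z_D=\{v:\ v_\partial=0,\ Hv=0\}.
\]
These depend only on the classical action. In \ref{app:cut} we prove the following.

\begin{prop}\label{prop:cut}
For a chord diagram $D$ we have $Z_D=0$, and $\mcC_D$ determines the pairing.
\end{prop}

A non-degenerate integration replaces $H$ by a Schur complement, which amounts to solving the equations of the integrated variables for those variables. Hence moves (i) and (ii) preserve $\mcC_D$, and they identify the spaces $Z_D$ without changing the pinned coordinates. A deletion preserves $\mcC_D$, and removes from $Z_D$ one unconstrained pinned coordinate. Propositions \ref{prop:reduce} and \ref{prop:cut} now show that, for every marked diagram,
\begin{gather}
\mcC_D\text{ and the pairing determine each other},\label{eq:Cpair}\\
\text{restriction to the pinned faces is an isomorphism }Z_D\to\mathbb C^\ell.\label{eq:Zpin}
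\end{gather}
The equations at the pinned faces are redundant. Indeed, if $Hv=0$ at the free faces, then $0=v\cdot Hz=\sum_{f\text{ pinned}}z_f(Hv)_f$ for all $z\in Z_D$, so $Hv=0$ at the pinned faces by (\ref{eq:Zpin}). Subtracting a zero mode makes $v$ vanish on those faces. Thus
\begin{equation}\label{eq:bij}
\{v:\ v=0\text{ at pinned faces},\ Hv=0\text{ at free faces}\}\longrightarrow\mcC_D\quad\text{is a bijection}.
\end{equation}

\subsection{Dependence of the propagator on the surface}

\begin{prop}\label{prop:main}
Fix an ABS equation, a background and a simple closed path in $\Z^N$. Let $\sigma,\sigma'$ be discs with this boundary.
\begin{enumerate}
\item[(a)] The propagator of $\sigma$ is finite. It is the same for all drawings, all markings and all values of the pinned variables near the background.
\item[(b)] If $\sigma$ and $\sigma'$ have the same pairing, they have the same propagator to all orders in $\hbar$. If moreover the integral (\ref{eq:K}) is non-degenerate for one of them, then it is so for the other, and $K_\sigma\doteq K_{\sigma'}$.
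\item[(c)] If the pairings differ, then the propagators differ already in their phases. This remains true for any other measures with non-zero leading terms.
\end{enumerate}
\end{prop}

\begin{proof}
Since $H$ is symmetric, $\mcC_\sigma$ is isotropic for the standard symplectic form. It therefore meets the Lagrangian subspace $\{(x,-Mx)\}$ only in $0$ when $M$ is generic. By (\ref{eq:bij}), this intersection is isomorphic to the kernel of the Hessian in (\ref{eq:KM}). So the propagator is finite.

By section \ref{sec:moves} and Fubini's theorem, each move preserves the non-degeneracy of (\ref{eq:K}) and of (\ref{eq:KM}), and preserves their values once the weight is adjusted by a trivial factor. By Proposition \ref{prop:reduce} the propagator is that of the chord diagram. This diagram has no pinned faces, and it and its indices are determined by the pairing. This proves (a) and (b).

Let $R$ be the Hessian of the phase of $K_\sigma^M$ at the background. The gradient of this phase is $-x$, evaluated at the critical point. Linearising the critical point equations and using (\ref{eq:bij}) gives
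\[
\mcC_\sigma=\{(-R\zeta,\ \zeta+MR\zeta):\ \zeta\text{ arbitrary}\}.
\]
Likewise, if (\ref{eq:K}) is non-degenerate, then $\mcC_\sigma$ is the graph of the Hessian of the phase of $K_\sigma$. Neither trivial factors nor the measure affect these Hessians. So (c) follows from (\ref{eq:Cpair}).
\end{proof}

\subsection{The quadratic case}

Let $p_1,\dots,p_N$ be real, with distinct squares. For $2\alpha_i=-p_i^2$, the function $\bar u=\sum p_in_i$ is a background for (\ref{eq:H1}). The quadratic part of the Lagrangian at this background is precisely (\ref{eq:KN}). The action of (\ref{eq:KN}) is thus $\frac12v\cdot Hv$, and we can pass from formal integrals to Gaussian integrals over the real line with the flat measure.

\begin{prop}\label{prop:gauss}
For the Lagrangian (\ref{eq:KN}) and any disc $\sigma$, the integral of $e^{i\mcS_\sigma/\hbar}$ over the free vertices is a non-zero tempered distribution in the boundary values. It does not depend on the pinned values, so the integral over all interior vertices contains exactly one infinite volume factor for each closed strand. Two discs with the same boundary give proportional distributions if and only if they have the same pairing.
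\end{prop}

\begin{proof}
Translation by a zero mode leaves the action unchanged, and by (\ref{eq:Zpin}) it can be used to set the pinned values to zero. Then $\mcS_\sigma=\frac12x\cdot Ax+x\cdot By+\frac12y\cdot Cy$, where $x$ and $y$ are the boundary and free variables. By (\ref{eq:Zpin}), $B$ is injective on $\ker C$. Integration over $\ker C$ therefore gives delta functions of independent linear forms in $x$, and integration over a complement is a non-degenerate Fresnel integral. The result is a non-zero multiple of $e^{iq/\hbar}$ times Lebesgue measure on a subspace $X$. Here $X$ is the set of real $x$ with $(x,\eta)\in\mcC_\sigma$ for some $\eta$, and $q(x)=\frac12x\cdot\eta$. Conversely, the real points of $\mcC_\sigma$ are the pairs with $x\in X$ and $\eta|_X=\ud q(x)$. The last assertion now follows from (\ref{eq:Cpair}).
\end{proof}

For example, a cube popped up over a square in the direction $e_3$ has the same pairing as the square. It has two closed strands: one with label $3$ around its sides, and one with label $0$ around $u_{123}$. This accounts for the squared volume factor found for it in \cite{KN}.

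\subsection{Quantum variational principle: the admissible boundaries}

We can now say for which boundaries the propagator is unchanged under \emph{every} variation of the disc. The passages of a closed path through a given wall are alternately upward and downward. Pair each upward passage with the next passage through the same wall, in cyclic order, and call this the \emph{upper pairing}. The \emph{lower pairing} is defined in the same way from the downward passages.

Every closed path bounds a simply connected planar complex of squares and edges which has the upper pairing. To see this, write the path as a word in the steps $\pm e_i$. We use induction on the number of pairs consisting of a positive step and a later negative step. If there are none, the path meets each wall at most twice, and any filling will do. Otherwise there are consecutive steps $+e_i,-e_j$.

If $i=j$, we delete both steps, fill the shorter path, and attach a dangling edge. If $i\neq j$, we exchange the steps, fill the new path, and attach a square along the two new steps. The strands $i$ and $j$ pass straight through this square. Its upper $0$-strand pairs the two old steps, as required. Its lower $0$-strand joins the new downward passage to the new upward one. This connects the preceding upward passage through that wall to the following downward one, or forms a closed strand if there are no other passages. So the old path also receives the upper pairing.

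If the path is simple, the complex is a disc. Applying the construction to the reflected path $n\mapsto-n$, and reflecting back, gives a disc with the lower pairing.

\begin{prop}\label{prop:boundary}
For every ABS Lagrangian, and for (\ref{eq:KN}), all discs spanning a simple closed path have the same propagator if and only if the path passes through each wall at most twice.
\end{prop}

\begin{proof}
The two ends of a strand lie on one wall. If each wall is passed at most twice, there is only one possible pairing. If some wall is passed four or more times, the upper and lower pairings differ, and both occur. Now apply Propositions \ref{prop:main} and \ref{prop:gauss}.
\end{proof}

The condition holds when the boundary consists of two increasing paths which share only their endpoints. In particular, a coordinate rectangle has the same propagator as every other disc in $\Z^N$ with its boundary, however folded that disc may be.

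\section{Discussion}\label{sec:disc}

At the level of expansions in $\hbar$, these results settle for discs the question of surface independence raised in \cite{KN}. Every ABS Lagrangian has a quantisation which is as independent of the surface as its classical action allows. The only obstruction is the pairing, which is visible in the second variation, and no further obstruction appears at any order. Since there are finitely many pairings, the discs spanning a given boundary produce only finitely many propagators. Their contribution to the sum over surfaces proposed in \cite{KN} must therefore be a combination of these.

There is no conflict with classical closure. Closure compares actions on solutions of the whole multidimensional system, whereas a propagator depends on arbitrary boundary values. In the second example of section \ref{sec:motivation} there are eight boundary values, while the solutions on a cube have only four parameters.

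Three limitations should be noted. First, the measure is a product over crossings, but its exponents depend on the course of whole strands. Secondly, we have treated only discs. On other surfaces a closed strand need not be contractible, and Proposition \ref{prop:reduce} does not apply. Thirdly, the nonlinear propagators are formal series. The weights have analytic counterparts \cite{BKS,Kels18}, but the shifts $\theta\ep/2$ can take their parameters outside the region where the integrals converge. We have not found contours which make Proposition \ref{prop:main}(b) an identity of convergent integrals for all discs.

\appendix

\section{The Local Relations}\label{app:local}

\subsection{Shift equations}

For the weights with $g_\pm$ listed, equation (\ref{eq:G}) gives
\begin{equation}\label{eq:shift}
\begin{aligned}
W(x,y\pm\tfrac\ep2;a)&=\kappa\,g_\pm(y,x;a)\,W(x,y;a-\tfrac\ep2),\\
W(x\pm\tfrac\ep2,y;a)&=\kappa'g_\pm(x,y;a)\,W(x,y;a-\tfrac\ep2),
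\end{aligned}
\end{equation}
with non-zero constants $\kappa,\kappa'$ which do not depend on the sign. The weights $W_{i0}$ of $H2$ and $H3$ obey the same equations with $g_\pm(\,\cdot\,;a)$ replaced by $g_\mp(\,\cdot\,;-a)$. Trivial factors change only $\kappa$ and $\kappa'$.

An invertible expression $e^\rho$ which is unchanged when any field is shifted by $\ep$ is a trivial factor. Indeed, $2\sinh(\ep\partial/2)\rho=2\pi ik$ for an integer $k$. The operator on the left is $\ep\partial$ times an invertible series in $\ep\partial$ with constant term $1$, so $\ep\,\partial\rho=2\pi ik$.

By (\ref{eq:shift}), the ratio of the two half-shifts of a weight is $e^\psi$, in either argument. Also $\psi_{cb}(y,x;-a)\equiv-\psi_{bc}(y,x;a)$. This proves the symmetry of the weights and (\ref{eq:inv1}). Both are evident for $Q1_0$ and $H1$.

\subsection{The star-triangle relation}

The integral in (\ref{eq:str}) is non-degenerate because the root (\ref{eq:star}) is simple.

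For three weights of type $Q1_0$, the exponents $A_k=2a_k/\ep$ add up to $-2$. The M\"obius substitution taking $x_1,x_2,x_3$ to $0,1,\infty$ turns the integral into a constant times
\[
(x_2-x_3)^{-A_1-1}(x_3-x_1)^{-A_2-1}(x_1-x_2)^{-A_3-1}.
\]
For $H1$ with one label equal to $0$, after renumbering, the substitution $y=x_3+t/(x_1-x_2)$ gives
\[
\int e^{y(x_1-x_2)/\ep}(y-x_3)^{A_3}\,\ud y\doteq e^{x_3(x_1-x_2)/\ep}(x_1-x_2)^{-A_3-1}.
\]
In both cases this is (\ref{eq:str}).

For the other equations we use a difference equation, following the idea of Spiridonov's proof of the elliptic beta integral \cite{Sp}. Let $E$ be the span of the functions $y\mapsto[t+y][t-y]$ for the first row of the table, and of the functions $y\mapsto[t+y]$ otherwise, where $t\in\mathbb C$. This space is two-dimensional and contains $y\mapsto g_\pm(x,y;a)$. We claim that, if $\beta_1+\beta_2+\beta_3=0$,
\begin{equation}\label{eq:Q}
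Q(y):=\frac1{\mu(y)}\Big(\prod_kg_{k,+}(y,x_k;\beta_k)-\prod_kg_{k,-}(y,x_k;\beta_k)\Big)\in E .
\end{equation}
In the first row the bracket is odd in $y$. For $Q2$ its $y^5$ term cancels, leaving a combination of $y$ and $y^3$. For $Q3_1$ its $e^{\pm6y}$ terms cancel, leaving a combination of $\sinh2y$ and $\sinh4y$. For $Q4$ its quotient by $\sigma_W(y)^6$ is an odd elliptic function with a single pole, of order at most five. That quotient is $\wp'(A+B\wp)$ for constants $A,B$, and $\sigma_W(2y)=-\wp'(y)\sigma_W(y)^4$. In the remaining cases the terms outside $E$ cancel. These are $y^3$ and $y^2$ for $Q1_1$, $e^{\pm3y}$ for $Q3_0$, $y^2$ for $H2$, and $e^{-3y}$ for $H3$. This proves (\ref{eq:Q}).

Take $\beta_1=a_1$, $\beta_2=a_2+\frac\ep2$ and $\beta_3=a_3+\frac\ep2$, and put
\[
\Pi(y)=\prod_kW_k(x_k,y;\beta_k),\qquad \Delta(y)=\mu(y)\prod_kW_k(x_k,y;\beta_k-\tfrac\ep2).
\]
By (\ref{eq:shift}), $\Pi(y+\frac\ep2)-\Pi(y-\frac\ep2)$ is a non-zero constant times $Q\Delta$. Hence $\int Q\Delta\,\ud y=0$. Let $y_*$ be the root of $Q$, a power series in $\ep$, which continues the simple root (\ref{eq:star}). Since $\dim E=2$, the functional $g\mapsto\int g\Delta\,\ud y$ on $E$ is proportional to evaluation at $y_*$.

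Let $I$ be the left side of (\ref{eq:str}). By (\ref{eq:shift}), $I(x_1\pm\frac\ep2)=\kappa'\int g_{1,\pm}(x_1,y;\beta_1)\Delta\,\ud y$. Since $Q(y_*)=0$ is the left equation of (\ref{eq:sym}), we obtain
\[
\frac{I(x_1+\frac\ep2)}{I(x_1-\frac\ep2)}=e^{\psi_1(x_1,y_*;\beta_1)}=e^{-\psi_2(x_1,x_3;\beta_2)-\psi_3(x_1,x_2;\beta_3)} .
\]
The right side of (\ref{eq:str}) has the same ratio. So the quotient of the two sides is unchanged by the shift $x_1\mapsto x_1+\ep$, and likewise for $x_2$ and $x_3$. It is therefore a trivial factor.

\subsection{The inversion relation}

Write $PF(z)$ for the left side of (\ref{eq:inv2}). We choose branches so that the phase of the kernel is
\[
\Lambda_{bc}(y,x)-\Lambda_{bc}(y,z)=(x-z)\,\zeta(x,y,z).
\]
At the background $\partial_y\zeta=\partial_x\partial_y\Lambda_{bc}\ne0$, so $\zeta$ can replace $y$ as an integration variable. Integration by parts replaces each factor $x-z$ in the amplitude by $-\ep\partial_\zeta$. Hence
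\[
PF(z)=\iint e^{(x-z)\zeta/\ep}A(z,\zeta;\ep)\,F(x)\,\ud x\,\ud\zeta
\]
for a formal series $A$ independent of $F$, and this integral is non-degenerate. A constant $A$ gives a multiple of the identity. In general, if $A_n$ is the first non-zero coefficient of $A$ and $F$ has phase $\Phi$, then the leading term of $PF$ is a constant times $A_n(z,-\Phi'(z))F$.

Choose a third label $d$, and take $F(x)=W_{cd}(x,x_2;a_2)W_{db}(x,x_3;a_3)$, with $a+a_2+a_3=-\ep$ and with $x_2,x_3$ near the values (\ref{eq:star}). By (\ref{eq:str}) and (\ref{eq:inv1}), the $x$-integral gives
\[
W_{cb}(x_2,x_3;-a-\tfrac\ep2)\,W_{dc}(y,x_3;-a_2-\tfrac\ep2)\,W_{bd}(y,x_2;-a_3-\tfrac\ep2).
\]
The parameters of the three weights now containing $y$ again add up to $-\ep$. Their integral is $W_{bc}(x_2,x_3;a+\frac\ep2)F(z)$, and the two weights in $x_2,x_3$ cancel by (\ref{eq:inv1}). As $P$ preserves phases, $PF=\lambda F$, where the non-zero constant $\lambda$ is independent of $x_2$ and $x_3$.

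When $z$ and $x_2$ vary, the points $(z,-\Phi'(z))$ fill an open set, because $\partial_z\partial_{x_2}\Lambda_{cd}\neq0$. The amplitude of $P-\lambda$ can therefore have no first non-zero coefficient. Thus $P=\lambda$, which completes the proof of Proposition \ref{prop:local}.

\section{Recovering the Pairing from the Cauchy Data}\label{app:cut}

Let $D$ be a chord diagram. We write $\frac12v\cdot Hv=\sum_eS_e$, summed over the crossings, where $S_e$ is a quadratic form in two face variables with non-zero mixed coefficient.

The ends of the chords divide the circle into arcs, and the black arcs correspond to the boundary vertices. Choose generic \emph{cut points} $O,O'$ in two different arcs. They divide the circle into an upper and a lower part. Let $\nu$ be the number of chords with both ends in the upper part. Let $\mcC(O,O')$ be the set of $(x,\eta)\in\mcC_D$ such that $x=\eta=0$ on the black arcs contained in the lower part, and $x=0$ on any black arc containing a cut point. We shall show that
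\begin{equation}\label{eq:count}
\dim\mcC(O,O')=\nu .
\end{equation}

Sweep the disc by the circular arcs $\gamma_t$ from $O$ to $O'$, for $-1\le t\le1$. Here $\gamma_0$ is straight, and $\gamma_{-1},\gamma_1$ are the lower and upper parts of the circle. The chords divide $\gamma_t$ into segments. A \emph{state} on $\gamma_t$ assigns a value and a momentum $(v,\eta)$ to each black segment not ending at a cut point. A black segment ending at a cut point has $v=0$, and no momentum or momentum condition is attached to it. A \emph{history} is a family of states which changes, as $t$ increases, only by the following rules.
\begin{enumerate}
\item At a crossing where two black segments touch and separate again, the values are unchanged, and each momentum increases by the corresponding derivative of $S_e$.
\item At a crossing where a black segment $(v,\eta)$ ends and another $(v',\eta')$ begins, $\eta+\partial_vS_e=0$ and $\eta'=\partial_{v'}S_e$.
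\item At a tangency where a black segment appears or disappears, its momentum is zero.
\item At a tangency where a black segment splits in two, or two merge, the values agree, and the momenta of the two parts add up to that of the whole.
\end{enumerate}
The faces are convex, so the segments of each black face form a tree as $t$ varies. The value is constant on this tree, and the momenta are determined by summing from its leaves. Histories therefore correspond bijectively to the vectors $v$ which vanish on the black faces containing cut points and satisfy $Hv=0$ at the interior faces. The states on $\gamma_{\pm1}$ consist of the pairs $(v_f,\pm(Hv)_f)$ on the black arcs there.

Now follow a history away from $\gamma_0$, in either direction. Rules 1 and 2 are invertible linear maps of the state, the second because the mixed coefficient of $S_e$ is non-zero. A chord joining the two parts of the circle meets every $\gamma_t$ once, transversally. Any other chord is tangent to exactly one $\gamma_t$, on its own side of $\gamma_0$, and creates a new segment there.

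If the new segment is black, its value is arbitrary. If it is white, it splits a black segment, and one new momentum is arbitrary. This is also true when the split segment ends at a cut point. It cannot end at both cut points, since different black arcs lie in different faces. Thus each tangency adds exactly one free parameter and no condition. At every step, the state nearer to $\gamma_0$ is determined by the state further from it.

A history which vanishes on $\gamma_{-1}$ therefore vanishes for all $t\le0$. Such histories form a space of dimension $\nu$, and each is determined by its state on $\gamma_1$. This proves (\ref{eq:count}). It also proves $Z_D=0$, since a zero mode gives a history vanishing on both $\gamma_{-1}$ and $\gamma_1$.

By (\ref{eq:count}), $\mcC_D$ determines the number $\nu[k,l]$ of chords with both ends among the consecutive points $k,\dots,l$. For the empty interval and the full interval this number is known in advance. The points $k<l$ are paired exactly when
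\[
\nu[k,l]-\nu[k+1,l]-\nu[k,l-1]+\nu[k+1,l-1]=1 .
\]
This proves Proposition \ref{prop:cut}.

\end{document}
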